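\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1in]{geometry}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Pof}{\operatorname{P}}
\newcommand{\PN}{\Pof(\bbN)}
\newcommand{\roth}{[\bbN]^{\infty}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sub}{\subseteq}
\newcommand{\subs}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\sset}[2]{\{\,#1 : #2\,\}}
\newcommand{\omg}{\begin{psmallmatrix}\Omega\\ \Gamma\end{psmallmatrix}}
\newcommand{\sogg}{\mathsf{S}_1(\Gamma,\Gamma)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Crown Theorem from one pseudointersection]{The Crown Theorem\\ from one pseudointersection}
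\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D20; Secondary: 03E17.}
\keywords{$\gamma$-set, unbounded tower, pseudointersection, omission of intervals, selection principles.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Orenshtein--Tsaban theorem that an unbounded $\fp$-tower, together with the finite sets, is a $\gamma$-set.
Earlier proofs construct a sequence of point-cofinite covers of parts of the space, and then diagonalize them.
We obtain the required cover at once, from the definition of $\fp$.
\end{abstract}

\maketitle

\section{Preface}

The central result of Tsaban's \emph{Omission of Intervals} is the \emph{Crown Theorem}~\cite[Section~8]{OoI}, due to Orenshtein and Tsaban~\cite[Theorem~3.6]{OT}:
If $T$ is an unbounded $\fp$-tower, then every open $\omega$-cover of the set $T\cup\Fin$ has a point-cofinite subcover.
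We present a simpler proof of this theorem.

For a set with fewer than $\fp$ points, the conclusion follows by taking a pseudointersection.
That argument is unchanged if the points are replaced by \emph{pieces}, provided that any finitely many pieces fit into one member of the cover.
Now, each element $t_\alpha$ of the tower provides fewer than $\fp$ pieces that cover $T\cup\Fin$: the singletons $\{t_\xi\}$, for $\xi<\alpha$, and the countably many power sets $\Pof(t_\alpha\cup\{1,\dotsc,k\})$.
We show that these pieces fit whenever the ordinal $\alpha$ is closed under a certain function. This is the whole proof.

No selection principle is used, and neither is the cardinal $\fb$.
Definitions are given where they are first needed.
Attributions, and a comparison with the earlier proofs, are in the comments that end the sections.

\section{Covers of small unions}
\label{sec:small}

\subsection{Covers}
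Let $\bbN=\{1,2,\dotsc\}$ and $[1,k]:=\{1,\dotsc,k\}$.
The power set $\PN$ carries the topology of the Cantor space: a basic neighborhood of a point $x$ consists of the sets $y$ with $y\cap[1,k]=x\cap[1,k]$, for a fixed $k$.
We write $\Fin$ and $\roth$ for the families of finite and of infinite subsets of $\bbN$, respectively.
\emph{Almost all} means all but finitely many.

\begin{defn}
Let $X\sub\PN$, and let $\cU$ be a family of open subsets of $\PN$, none of which contains $X$.
The family $\cU$ is an \emph{$\omega$-cover} of $X$ if each finite subset of $X$ lies in a member of $\cU$.
It is a \emph{point-cofinite cover} of $X$ if it is infinite, and each point of $X$ belongs to almost all of its members.
The set $X$ is $\omg$, or a \emph{$\gamma$-set}, if each of its $\omega$-covers contains a point-cofinite cover.
\end{defn}

Relatively open subsets of $X$ give the same property, since they extend to open subsets of $\PN$.
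Every $\omega$-cover contains a countable one: for each finite union of basic open sets that lies in some member of the cover, keep one such member.

\subsection{Pieces instead of points}

\begin{defn}
We write $a\subs b$ when $a\sm b$ is finite.
A family of subsets of a countable set is \emph{centered} if any finitely many of its members have infinite intersection.
A \emph{pseudointersection} of the family is an infinite set $a$ with $a\subs b$ for all members $b$.
The cardinal $\fp$ is the least size of a centered family without a pseudointersection.
\end{defn}

A family of sets is \emph{directed} if the union of any two members is contained in a member.

\begin{lem}
\label{lem:pieces}
Let $\cU$ be a countable $\omega$-cover of a set $X\sub\PN$.
Let $\cK$ be a directed family of fewer than $\fp$ sets, each contained in a member of $\cU$, with $X\sub\bigcup\cK$.
Then $\cU$ contains a point-cofinite cover of $X$.
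\end{lem}
\begin{proof}
For $K\in\cK$, let $\cU_K:=\sset{U\in\cU}{K\sub U}$.
This family is infinite. Indeed, given $U_1,\dotsc,U_m\in\cU$, pick points $x_i\in X\sm U_i$.
The set $K\cup\{x_1,\dotsc,x_m\}$ lies in a member of $\cK$, and hence in a member of $\cU$, which differs from $U_1,\dotsc,U_m$.

As $\cK$ is directed, the family $\sset{\cU_K}{K\in\cK}$ is centered, and so it has a pseudointersection $\cV\sub\cU$.
Each set $K\in\cK$, and therefore each point of $X$, lies in almost all members of $\cV$.
\end{proof}

\subsection{Comments for Section~\ref{sec:small}}
The property $\omg$ was introduced by Gerlits and Nagy~\cite{GN}, who proved that it is equivalent to $\mathsf{S}_1(\Omega,\Gamma)$.
When $\cK$ consists of the finite subsets of $X$, the proof of Lemma~\ref{lem:pieces} is the usual proof that sets of reals of cardinality smaller than $\fp$ are $\omg$.

\section{Unbounded towers}
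\label{sec:towers}

\subsection{Fitting a power set into an open set}
For a set $t\in\roth$, let $t(n)$ be its $n$-th element.

\begin{defn}
A set $T=\sset{t_\alpha}{\alpha<\fp}\sub\roth$ is a \emph{$\fp$-tower} if $t_\alpha\subs t_\beta$ whenever $\beta<\alpha$.
It is \emph{unbounded} if there is no function $b\colon\bbN\to\bbN$ such that each $t\in T$ satisfies $t(n)\le b(n)$ for almost all $n$.
\end{defn}

\begin{lem}
\label{lem:fit}
Let $\sset{t_\alpha}{\alpha<\fp}$ be an unbounded $\fp$-tower, and $k\in\bbN$.
Let $\cU$ be a family of open sets such that each finite subset of $\Fin$ lies in a member of $\cU$.
Then, for all large enough $\alpha<\fp$, the set $\Pof(t_\alpha\cup[1,k])$ lies in a member of $\cU$.
\end{lem}
\begin{proof}
Let $a(1):=k$.
Given $a(n)$, choose a set $U_n\in\cU$ containing the finite set $\Pof([1,a(n)])$.
As $U_n$ is open, there is a number $a(n+1)>a(n)$ such that $U_n$ contains all points $x$ with $x\cap[1,a(n+1)]\sub[1,a(n)]$.
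In other words, $U_n$ contains all points that \emph{omit} (are disjoint from) the interval
\[
I_n:=\{a(n)+1,\dotsc,a(n+1)\}.
\]

A set $t$ that meets all of the intervals $I_m,I_{m+1},\dotsc$ satisfies $t(n)\le a(m+n)\le a(2n)$ for all $n\ge m$.
Since the tower is unbounded, some element $t_\beta$ must omit infinitely many intervals $I_n$.
Let $\alpha\ge\beta$.
As $t_\alpha\subs t_\beta$, the set $t_\alpha$ omits some interval $I_n$.
This interval lies above $k$, so all subsets of $t_\alpha\cup[1,k]$ omit it, and thus belong to $U_n$.
\end{proof}

\begin{rem}
\label{rem:reg}
We will use the classical fact that $\fp$ is regular and uncountable~\cite{Blass}.
When there is an unbounded $\fp$-tower $T$, regularity is immediate:
A cofinal part of $T$ of size smaller than $\fp$ would have a pseudointersection $s$.
Each $t\in T$ would then satisfy $s\subs t$, and hence $t(n)\le s(2n)$ for almost all $n$.
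\end{rem}

\subsection{Comments for Section~\ref{sec:towers}}
The ingredients of Lemma~\ref{lem:fit} are known.
The intervals are those of Galvin and Miller~\cite[Lemma~1.2]{GM}, and the use of unboundedness to omit them is folklore~\cite[Lemma~3.1]{OT}.
The closest statement is in the paper of Osipov, Szewczak and Tsaban~\cite[Lemma~9]{OST}, where these ingredients are used to produce a point-cofinite cover of a small set.
We ask for just one open set.

\section{The Crown Theorem}
\label{sec:crown}

\subsection{The proof}
As usual, an ordinal is the set of all smaller ordinals.

\begin{thm}[Orenshtein--Tsaban]
\label{thm:crown}
If $T\sub\roth$ is an unbounded $\fp$-tower, then $T\cup\Fin$ is $\omg$.
\end{thm}
\begin{proof}
Write $T=\sset{t_\alpha}{\alpha<\fp}$, and let $\cU$ be an $\omega$-cover of $T\cup\Fin$, which we may take to be countable.
For an ordinal $\alpha<\fp$, a finite set $F\sub\fp$ and a number $k\in\bbN$, let
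\[
K_\alpha(F,k):=\sset{t_\xi}{\xi\in F}\cup\Pof(t_\alpha\cup[1,k]).
\]
Lemma~\ref{lem:fit} applies to the family of those members of $\cU$ that contain the finite set $\sset{t_\xi}{\xi\in F}$.
It provides an ordinal $h(F,k)<\fp$ such that $K_\alpha(F,k)$ lies in a member of $\cU$ whenever $h(F,k)\le\alpha<\fp$.

Since $\fp$ is regular and uncountable, some ordinal $\alpha<\fp$ is closed under $h$, that is,
\[
h(F,k)<\alpha\quad\text{for all finite }F\sub\alpha\text{ and all }k\in\bbN.
\]
(Take the supremum of a sequence $\alpha_1<\alpha_2<\dotsb<\fp$, where $\alpha_{n+1}$ exceeds the fewer than $\fp$ values $h(F,k)$ with $F\sub\alpha_n$.)
Then
\[
\cK:=\sset{K_\alpha(F,k)}{F\sub\alpha\text{ is finite, }k\in\bbN}
\]
is a directed family of fewer than $\fp$ sets, each contained in a member of $\cU$.
Its union contains the points $t_\xi$ with $\xi<\alpha$.
It also contains every point $x\subs t_\alpha$, and thus all remaining points of $T\cup\Fin$.
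Apply Lemma~\ref{lem:pieces}.
\end{proof}

\subsection{Refinements}
The elements of the tower may be thinned out arbitrarily.
This stronger form of the theorem (\cite[Section~3]{OT}, \cite[Section~9]{OoI}) has the same proof.

\begin{thm}[Zdomskyy]
Let $\sset{t_\alpha}{\alpha<\fp}$ be an unbounded $\fp$-tower, and let $x_\alpha\in\PN$ satisfy $x_\alpha\subs t_\alpha$ for each $\alpha<\fp$.
Then $\sset{x_\alpha}{\alpha<\fp}\cup\Fin$ is $\omg$.
\end{thm}
\begin{proof}
In the proof of Theorem~\ref{thm:crown}, replace the finite sets $\sset{t_\xi}{\xi\in F}$ by $\sset{x_\xi}{\xi\in F}$.
At the end, use that $x_\xi\subs t_\xi\subs t_\alpha$ for $\xi\ge\alpha$.
\end{proof}

\subsection{Comments for Section~\ref{sec:crown}}
Galvin and Miller~\cite{GM} constructed a $\gamma$-set of cardinality $\fp$ assuming $\fp=\mathfrak{c}$.
Unbounded $\fp$-towers exist exactly when $\fp$ equals the bounding number $\fb$, and Theorem~\ref{thm:crown} solved a problem of Just, Miller, Scheepers and Szeptycki~\cite[Problem~7]{JMSS}.

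We know of three earlier proofs, and they have a common first half.
They construct ordinals $\alpha_1,\alpha_2,\dotsc$ together with families $\cV_1,\cV_2,\dotsc\sub\cU$, such that $\cV_n$ is point-cofinite on the part of the tower below $\alpha_n$ and on the part above $\alpha_{n+1}$.
Each family $\cV_n$ is obtained by taking a pseudointersection and then omitting intervals.
The second half merges these families into one cover, and here the proofs differ.
\begin{enumerate}
\item Orenshtein and Tsaban~\cite[Theorem~3.6]{OT} use that sets of cardinality smaller than $\fb$ are $\sogg$, and a lemma of Jordan~\cite{Jordan} on increasing unions of $\sogg$ spaces. A further recursive selection handles the tail of the tower.
\item Tsaban's second proof, published with Osipov and Szewczak~\cite[Theorem~6]{OST}, diagonalizes by hand. It assigns a function to each point below $\sup_n\alpha_n$ and another function to the tail, dominates all of these functions, and selects from the families $\cV_n$ accordingly.
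\item Tsaban's third proof~\cite[Section~8]{OoI} first establishes that an unbounded $\fb$-tower together with $\Fin$ is $\sogg$. It applies this theorem to a sequence of subtowers, and then uses Jordan's lemma.
\end{enumerate}
Our closure ordinal is the counterpart of their ordinal $\sup_n\alpha_n$, and splitting the tower there is their idea.
The new point is to treat the tail as countably many pieces, on an equal footing with the initial points, and to postpone the pseudointersection until the ordinal is fixed.
Until then, each requirement involves finitely many initial points, and such requirements pass to a limit automatically.
Thus the families $\cV_n$ are never constructed, and the second half of the proof disappears.

For towers of height $\aleph_1$, Miller, Tsaban and Zdomskyy~\cite[Theorem~2.8]{MTZ} prove a stronger, productive version of the theorem.
They, too, construct the families $\cV_n$, and they merge them by exhausting the initial segment with a sequence of finite sets, which requires that segment to be countable.
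Szewczak and W\l{}udecka~\cite[Theorem~4.1]{SW} extend the theorem to finite products of generalized tower sets.
Amsalem, Jarden, Pawlikowski, Szewczak, Tsaban and Zdomskyy~\cite[Theorem~6.3]{AJPSTZ} prove an analogue for uncountable inaccessible cardinals.
We do not treat these extensions.

\section{Concluding remarks}

The topology entered the argument in two places: in making the cover countable, and in Lemma~\ref{lem:fit}, where openness is used only at points of $\Fin$.
The proof therefore applies verbatim to countable $\omega$-covers that are open in the Michael topology, where the points of $\roth$ are made isolated.
This recovers the version of the theorem used by Osipov, Szewczak and Tsaban~\cite[Theorem~10]{OST}.

The proof also separates the roles of the hypotheses.
That the tower is unbounded makes each piece fit into a member of the cover, for large $\alpha$.
That its height is regular and uncountable provides one ordinal for all pieces.
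That its height is $\fp$ provides the pseudointersection.

\begin{thebibliography}{99}

\bibitem{AJPSTZ}
A. Amsalem, A. Jarden, M. Pawlikowski, P. Szewczak, B. Tsaban, L. Zdomskyy,
\emph{Combinatorial covering properties in an uncountable setting: canonical examples},
arXiv:2606.16937 (2026).

\bibitem{Blass}
A. Blass,
\emph{Combinatorial cardinal characteristics of the continuum},
in: \textbf{Handbook of Set Theory} (M. Foreman, A. Kanamori, eds.), Springer, 2010, 395--489.

\bibitem{GM}
F. Galvin, A. Miller,
\emph{$\gamma$-sets and other singular sets of real numbers},
Topology and its Applications \textbf{17} (1984), 145--155.

\bibitem{GN}
J. Gerlits, Zs. Nagy,
\emph{Some properties of $C(X)$, I},
Topology and its Applications \textbf{14} (1982), 151--161.

\bibitem{Jordan}
F. Jordan,
\emph{There are no hereditary productive $\gamma$-spaces},
Topology and its Applications \textbf{155} (2008), 1786--1791.

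\bibitem{JMSS}
W. Just, A. Miller, M. Scheepers, P. Szeptycki,
\emph{The combinatorics of open covers (II)},
Topology and its Applications \textbf{73} (1996), 241--266.

\bibitem{MTZ}
A. Miller, B. Tsaban, L. Zdomskyy,
\emph{Selective covering properties of product spaces, II: $\gamma$ spaces},
Transactions of the American Mathematical Society \textbf{368} (2016), 2865--2889.

\bibitem{OT}
T. Orenshtein, B. Tsaban,
\emph{Linear $\sigma$-additivity and some applications},
Transactions of the American Mathematical Society \textbf{363} (2011), 3621--3637.

\bibitem{OST}
A. Osipov, P. Szewczak, B. Tsaban,
\emph{Strongly sequentially separable function spaces, via selection principles},
Topology and its Applications \textbf{270} (2020); arXiv:1905.08070.

\bibitem{SW}
P. Szewczak, M. W\l{}udecka,
\emph{Unbounded towers and products},
Annals of Pure and Applied Logic \textbf{172} (2021); arXiv:1912.02528.

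\bibitem{OoI}
B. Tsaban,
\emph{Omission of Intervals: Deducing covering properties of subsets of the real line from their combinatorial structure},
arXiv:2409.20518 (2024).

\end{thebibliography}

\end{document}
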